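\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Gc}{\mathbf G_c}
\newcommand{\Gs}{\mathbf G_s}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Hy}{\mathcal H}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The octonionic Jacquet--Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The definite and the split simply connected groups of type $D_4$ over $\Q$ form a dual pair in the quaternionic form of $E_8$. Weissman proposed the resulting theta lift as an octonionic version of the Jacquet--Langlands correspondence. We consider forms on the definite group which come from $SO_8$ and have a generic Arthur parameter, in any weight and level. Outside one explicit endoscopic family, we prove that the lift of every such form is a non-zero cusp form with the same Satake parameters. In level one the lift vanishes on that family, so the criterion is sharp. The proof shows that the lift is governed by central values of $L$-functions for $GL_8\times GL_2$.
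\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Jacquet--Langlands transfer from a definite quaternion algebra to $GL_2$ can be written down with theta series, and the essential theorem is that these series do not vanish. This paper proves the corresponding theorem for the octonions. Let $\Gc$ and $\Gs$ be the isotopy groups of the definite and the split rational octonions. In \cite{W}, Weissman used the minimal representation of $\mathbf E_{8,4}$ to lift automorphic forms on $\Gc$ to quaternionic modular forms on $\Gs$, following a suggestion of Gross. He showed that the lift of $f$ is non-zero exactly when $f$ has a non-zero period along an $SU_3$ subgroup. He asked for finer information, in particular for a link with $L$-values.

Since then, Pollack \cite{Pol} has identified the lift of the constant function. The Fourier expansions of forms on $\Gs$ are studied in \cite{JL,McG}, and related local correspondences in \cite{BLS,Wang}. To our knowledge, it has remained open whether a general form on $\Gc$ has a non-zero lift. The subgroup $SU_3$ is far from spherical, its periods are not expected to be Euler products, and no inner product formula is available.

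Let $V$ be the space of rational octonions, and let $\pi$ be an automorphic representation of $SO(V)$. Suppose that its Arthur parameter $\Pi$, a representation of $GL_8$, is generic. Let $a_1>a_2>a_3>a_4\geq0$ describe its infinitesimal character. We call $\Pi$ \emph{obstructed} if it is a sum of two pieces of rank $4$ and trivial central character, one containing $a_1$ and the other $a_2$. A cuspidal $\Pi$, for instance, is never obstructed. Let $f\neq0$ be the pullback to $\Gc$ of a form in $\pi$. Our results are the following:
\begin{itemize}
\item
If $\Pi$ is not obstructed, then the theta lift of $f$ is non-zero and cuspidal, and it has the Satake parameters of $f$ at almost all primes (Theorem \ref{Main}). There is no condition on the weight or the level.
\item
In level one, the lift of $f$ is non-zero if and only if $\Pi$ is not obstructed (Theorem \ref{Conv}). Obstructed forms exist, so the correspondence has a kernel. This has no analogue for quaternions.
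\item
The $SU_3$ periods break up according to holomorphic newforms $\rho$ of weight $2b+1$, with $a_3<b<a_2$. Under a mild local condition, the part belonging to $\rho$ is non-zero if and only if $L(\frac12,\Pi\times\rho)\neq0$ (Theorem \ref{Crit}).
\end{itemize}

The proof has two independent halves. In Section 2 we find a $\rho$, with weight in the required range, whose central value is non-zero. We do this on the split group, using a member of the packet of $\Pi$ which is neither generic nor quaternionic. The tools are Howe's method \cite{Howe} for prescribing Fourier coefficients and a variant of the Burger--Sarnak principle \cite{BS}. The idea of obtaining non-zero central values from Bessel periods of a well-chosen member of a packet is due to Jiang and Zhang \cite{JZ2}.

In Sections 3--5 we pass from the central value to a period on the definite group. We use residual representations built from $\rho$ as kernel functions, in the manner of Ikeda's Miyawaki liftings \cite{Ik,At} and of Ginzburg and Soudry \cite{GS}. The resulting lifts form a tower like that of Rallis \cite{Ra}. If the period vanished, the first lift in this tower would be a cuspidal representation isomorphic to a residual one. Arthur's multiplicity formula leaves no room for both.

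We rely throughout on Arthur's classification \cite{Art}, as completed in \cite{AGIKMS}, and therefore on the stabilized twisted trace formula on which it rests. Of the global Gan--Gross--Prasad conjecture we use only the direction proved in \cite{JZ}.

Several questions remain. We do not treat non-generic parameters, obstructed parameters with ramification, or forms on $\Gc$ which descend to none of its three orthogonal quotients. We also do not control the level of the theta kernel which gives a non-zero lift, or determine which members of a ramified packet on $\Gs$ are reached.

\section*{Background and notation}

We keep the conventions of \cite{W}, whose results are numbered here as in the arXiv version. Automorphic forms are smooth but need not be $K_\infty$-finite, and $\oint_G$ is integration over $G(\Q)\backslash G(\A)$. We fix a non-trivial character $\psi$ of $\Q\backslash\A$. A subscript $S$ or superscript $S$ denotes the component at, or away from, a set of places $S$.

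Quadratic forms are written $q$, their bilinear forms $\langle\,,\rangle$, and $\Hy$ is the hyperbolic plane. We identify an orthogonal Lie algebra with an exterior square, and name unipotent groups by their Lie algebras. If $X$ is an isotropic subspace, then $N_X=X\wedge X^\perp$ is the unipotent radical of its stabilizer. If $X$ is spanned by $e$, then $N_e$ is abelian, and its characters are
$$\psi_\xi(e\wedge u)=\psi(\langle\xi,u\rangle),\qquad \xi\in e^\perp/e.$$
We write $\tau_1\times\cdots\times\tau_n\rtimes\sigma$ for normalized parabolic induction, $\ind$ for compact induction, and $\nu=|\det|$. The Arthur parameter formed from $\rho$ and the $d$-dimensional representation of $SL_2$ is $\rho[d]$.

Two spaces of automorphic forms \emph{pair over} an anisotropic subgroup $G'$ if $\oint_{G'}k\bar f\neq0$ for some $k$ in the first and $f$ in the second. If both are stable under $G'(\A)$, they then pair over every reductive subgroup $G''\subset G'$. For otherwise the closed span of the translates of $k\bar f$ in $L^2(G'(\Q)\backslash G'(\A))$ would be orthogonal to all Poincar\'e series from $G''$, although it contains the constants.

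\section{Structure theory}

\subsection{Octonions and periods}
The group $\Gc\subset SO(V)^3$ is the stabilizer of the form $Tr(\alpha\beta\gamma)$. Its three $8$-dimensional representations are $V=V_I$, $V_{II}$ and $V_{III}$. We use the first to identify $\Gc$ with $Spin(V)$.

An \emph{$SU_3$ subgroup} is the stabilizer of a triple with $(\alpha\beta)\gamma\notin\Q$. The map $(\beta,\gamma)\mapsto\overline{\beta\gamma}$ from $V_{II}\times V_{III}$ to $V$ is equivariant, and the condition says that $\alpha$ and $\overline{\beta\gamma}$ are linearly independent. So the $SU_3$ subgroups are exactly the stabilizers in $Spin(U)$ of non-zero vectors $\beta\in V_{II}$, as $U$ runs over the $6$-dimensional subspaces of $V$. The group $Spin(U)$ is the special unitary group of a Hermitian structure on $V_{II}$. Hence it is transitive on the rational vectors of any given non-zero norm.

A form $f$ on $\Gc$ is \emph{$SU_3$-distinguished} if some right translate of $f$ has a non-zero period along some $SU_3$ subgroup. Let $\theta(f)$ be the space of lifts of $f$ to $\Gs$, as the kernel runs over the automorphic minimal representation of $\mathbf E_{8,4}$. We start from the following result of Weissman \cite[Proposition 3.8, Theorems 5.10 and 5.13]{W}. The last assertion is due to Loke \cite{Lok}.

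\begin{thm}\label{Wei}
The space $\theta(f)$ is non-zero if and only if $f$ is $SU_3$-distinguished. It is cuspidal if all constituents of the representation generated by $f$ are generic at some prime. If $f$ has weight $(k,\omega)$, then $\theta(f)$ is isotypic at infinity for the quaternionic discrete series $\pi_{2k+|\omega|+10,\omega}$.
\end{thm}

\subsection{Arthur parameters}
A \emph{generic parameter} is a sum $\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_r$ of distinct cuspidal representations of orthogonal type, with total rank $8$ and trivial central character. Let $\phi_v$ be the $L$-parameter of $\Pi_v$. Its exponents are less than $\frac12$ in absolute value. The component group of $\Pi$ consists of the partial sums $\Pi'$ of even rank.

We use the following facts about the split groups $SO_{2n}$ \cite[Theorem 1.5.2, Proposition 7.4.1]{Art}. Representations which differ by outer automorphisms at some places are counted together.
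\begin{itemize}
\item[(A1)]
A discrete representation has a parameter $\Psi$, determined by its Satake parameters, and it lies in the packet of $\Psi$. A member of this packet is discrete if and only if the product of its local characters is $\epsilon_\Psi$. If its local components occur once in their packets, its multiplicity is then $m_\Psi$. Here $m_\Psi=2$ if all constituents of $\Psi$ have even rank, and $m_\Psi=1$ otherwise.
\item[(A2)]
If $\Psi$ is generic, then $\epsilon_\Psi=1$, the local packets are generic $L$-packets, and the discrete members are cuspidal.
\item[(A3)]
A local Arthur packet contains each member of the associated $L$-packet exactly once, and with the same character.
\end{itemize}
For the split group $SO_5$ we need one more fact \cite{Art,GRS,Sch}.
\begin{itemize}
\item[(A4)]
A cuspidal representation which is generic at one prime has a generic parameter. If it is generic at every place, then it is globally generic, it has multiplicity one, and no other member of its packet is generic.
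\end{itemize}

By Ta\"ibi \cite{Ta}, an automorphic representation $\pi$ of $SO(V)$ also has a parameter. Let $\lambda$ be the highest weight of $\pi_\infty$, and put
$$(a_1,a_2,a_3,a_4)=(\lambda_1+3,\lambda_2+2,\lambda_3+1,|\lambda_4|).$$
Let $I_a$ be the representation of $W_\R$ induced from $(z/\bar z)^a$. If the parameter of $\pi$ is generic, then
\begin{equation}\label{inf}
\phi_\infty=I_{a_1}\oplus I_{a_2}\oplus I_{a_3}\oplus I_{a_4}.
\end{equation}
All generic parameters below satisfy (\ref{inf}). Since $\det I_{a_i}$ is the sign character, a partial sum of even rank and trivial central character has rank $0$, $4$ or $8$.

\begin{defn}
The parameter $\Pi$ is \emph{obstructed} if it has a partial sum $\Pi'$, of rank $4$ and trivial central character, such that $\Pi'_\infty$ contains exactly one of $I_{a_1}$ and $I_{a_2}$. A cuspidal representation $\rho$ of $PGL_2$ is \emph{balanced} if $\rho_\infty$ has parameter $I_b$ with $a_3<b<a_2$.
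\end{defn}

In the notation of \cite{W} we have $k=\lambda_2-\lambda_3$. Thus there are $k+1$ balanced weights, which is also the multiplicity in Loke's real correspondence. For integers $a,a'\geq0$ and any generic representation $\rho_\infty$ of $PGL_2(\R)$, the usual formula for real root numbers gives:
\begin{equation}\label{sign}
\epsilon((I_a\oplus I_{a'})\otimes\rho_\infty)=-1\iff\rho_\infty\text{ has parameter $I_b$, with $b$ between $a$ and $a'$.}
\end{equation}

\subsection{Bessel models}
Let $W=\Hy^4$, and write $W=W'\oplus\Hy^r\oplus\langle y\rangle$ with $r=1$ or $2$. This gives a Bessel subgroup of $SO(W)$, with reductive part $SO(W')$ \cite{GGP}. The square class of $d=q(y)$ determines a Whittaker datum $\mathfrak w_d$. Replacing $d$ by $cd$ multiplies the characters labelling an $L$-packet by $\phi'\mapsto\det\phi'(c)$.

Over a local field, let $\sigma$ and $\tau$ lie in generic $L$-packets of $SO(W)$ and $SO(W')$, with parameters $\phi$ and $\phi_\tau$. By M\oe glin and Waldspurger \cite{MW2} and by Chen \cite{Ch}, there is a Bessel functional on $\sigma\boxtimes\tau$ if and only if the characters of $\sigma$ (relative to $\mathfrak w_d$) and of $\tau$ are
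\begin{equation}\label{GP}
\phi'\mapsto\epsilon(\phi'\otimes\phi_\tau)\det\phi'(-1)^{\dim\phi_\tau/2},\qquad\phi_\tau'\mapsto\epsilon(\phi\otimes\phi_\tau').
\end{equation}
Globally, a non-zero Bessel period of cuspidal representations with generic parameters implies $L(\frac12,\sigma\times\tau)\neq0$ \cite[Theorem 5.7]{JZ}.

\section{Cusp forms on the split group}

In this section $\Pi$ is a generic parameter which is not obstructed.

\subsection{An auxiliary representation}
Fix $b_0\in\frac12+\mathbb Z$ between $a_3$ and $a_2$. Let $\tau^0_\infty$ be the irreducible representation of $SO(3,2)$ induced from $|\cdot|^{\sqrt{-1}}$ and the discrete series of $SO(2,1)$ with parameter $I_{b_0}$. Let $\eta$ be the first character in (\ref{GP}) for $\phi_\infty$ and $\tau^0_\infty$. By (\ref{sign}), the second character is trivial, and
\begin{equation}\label{eta}
\eta(I_{a_2}\oplus I_{a_3})=-1.
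\end{equation}
Since $\Pi$ is not obstructed, (\ref{sign}) also shows that $\eta(\Pi'_\infty)=1$ whenever $\Pi'$ has even rank and trivial central character. So there is a finite idele $c$, with almost all components equal to $1$, such that $\eta(\Pi'_\infty)=\omega_{\Pi'}(c)$ for every $\Pi'$ of even rank.

Let $\sigma_\infty$ be the member of the packet of $\phi_\infty$ with character $\eta$ relative to $\mathfrak w_1$. Let $\sigma_p$ be the $\mathfrak w_{c_p}$-generic member of the packet of $\phi_p$. By (A1) and (A2), $\sigma=\bigotimes\sigma_v$ is a cuspidal representation of $SO(W)$. We may have to apply outer automorphisms at some places, but these do not affect Bessel functionals.

Choose two odd primes $\ell,\ell'$ at which $\Pi$ is unramified and $c$ has component $1$. Let $T$ consist of $\ell$ and the primes where $\Pi$ ramifies, and let $S=T\cup\{\ell',\infty\}$. For $p\in T$ we choose a Bernstein block $\mathfrak s_p$ of $PGL_2(\Q_p)$. For $p=\ell$ it is the block of a supercuspidal representation of depth zero. For the other $p$ it is the block of $\mu\times\mu^{-1}$ with $\mu^2$ ramified, which contains only irreducible principal series as simple objects. Finally, let $\tau^0_{\ell'}$ be a generic supercuspidal representation of $SO_5(\Q_{\ell'})$ with a tame irreducible parameter.

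Both supercuspidal representations have even conductor exponent. So the characters (\ref{GP}) are trivial for all of these choices at finite places, and we obtain:
\begin{itemize}
\item[(a)]
For $p\in T$, $\sigma_p$ has a Bessel functional with $r=2$ for a member of $\mathfrak s_p$.
\item[(b)]
For $v=\ell',\infty$, $\sigma_v$ has a Bessel functional with $r=1$ and $q(y)=1$ for $\tau^0_v$.
\end{itemize}

By \emph{the circle} we mean the factor $SO(2)$ of $SO(3)\times SO(2)\subset SO(3,2)$. It acts freely on the isotropic lines, so it fixes a non-zero vector of $\tau^0_\infty$. A non-generic member of a generic $L$-packet of $SO(3,2)$ is made of holomorphic and antiholomorphic discrete series or their limits. It therefore has no vector fixed by the circle.

\subsection{A generic form on $SO_5$}
Write $W=X\oplus W_0\oplus X^*$, where $X=\langle e_1,e_2,e_3\rangle$ is isotropic and $W_0\cong\Hy$. Let $Q$ be the stabilizer of $X$. Let $N=N_{e_1}$, and let $M$ be the corresponding Levi subgroup. For an anisotropic $v\in W_0$, let $v'$ span its orthogonal complement in $W_0$, and put
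$$H_v=SO(\langle e_2,e_3,v',e_3^*,e_2^*\rangle).$$
The stabilizer of $\psi_v$ in $M$ is $\pm H_v$. Let $U_v$ be the maximal unipotent subgroup of $H_v$ for the flag $\langle e_2\rangle\subset\langle e_2,e_3\rangle$. Then $\wedge^2X\subset NU_v\subset Q$.

Fix $v_0$ with $q(v_0)=1$, and scale $v_0'$ so that $q(v'_0)=-1$. Let $\mathcal V$ be the set of rational $v\in W_0$ such that $q(v)$ is a non-zero square at each place of $S$. For $v\in\mathcal V$, choose $m_v\in(GL_1\times SO(W_0))(\Q_S)\subset M\cap Q$ carrying $\psi_{v_0}$ to $\psi_v$. We use it to identify $H_v(\Q_S)$ with $H_{v_0}(\Q_S)$. For $\varphi\in\sigma$ define
$$\lambda_v(\varphi)(h)=\oint_N\varphi(nhm_v)\overline{\psi_v(n)}\,dn,\qquad h\in H_v(\A).$$

\begin{lem}\label{soft}
Suppose that $\varphi_S\in\sigma_S$ is not killed by every continuous $(N,\psi_{v_0})$-equivariant functional. Then $\lambda_v(\varphi_S\otimes\varphi^S)\neq0$ for some $v\in\mathcal V$ and some $\varphi^S$.
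\end{lem}
\proof
The $M(\Q_S)$-orbit of $v_0$ is open in the group of characters of $N(\Q_S)$. On a neighbourhood of $v_0$, choose a smooth map $s$ to $M(\Q_S)$ with $s(\xi)v_0=\xi$ and $s(v_0)=1$. Choose also a test function $\alpha$ there with $\alpha(v_0)=1$. Put
$$\varphi'_S=\int_{N(\Q_S)}\sigma(n)\int\alpha(\xi)\overline{\psi_\xi(n)}\,\sigma(s(\xi))\varphi_S\,d\xi\,dn.$$
This converges, since the inner integral is a Schwartz function of $n$. By Fourier inversion, every continuous $(N,\psi_\xi)$-equivariant functional $l$ satisfies
$$l(\varphi'_S)=\alpha(\xi)\,l(\sigma(s(\xi))\varphi_S).$$
In particular $\varphi'_S\neq0$. By weak approximation, some form $\varphi'_S\otimes\varphi^S$ is non-zero at the identity. Expand it along $N$. We find a rational $\xi$ in the support of $\alpha$ such that the $\psi_\xi$-coefficient of $\varphi_S\otimes\varphi^S$ is non-zero at $s(\xi)$. By Witt's theorem, some $\gamma\in M(\Q)$ carries $\xi$ to a vector $v\in\mathcal V$. Then $\gamma s(\xi)\in\pm H_v(\Q_S)m_v$, and the lemma follows.
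\qed

\begin{prop}\label{const}
Suppose that $\varphi_T\in\sigma_T$ has non-zero image in the Whittaker coinvariants, for $U_{v_0}$, of $(\sigma_T)_{N,\psi_{v_0}}$. Then for some $\varphi^T$, the constant term of $\varphi_T\otimes\varphi^T$ along $\wedge^2X$ does not vanish on $Q(\A)$.
\end{prop}
\proof
By (b), we may choose $\varphi_{\ell'}$ whose image in the $(N,\psi_{v_0})$-coinvariants is non-zero and $\tau^0_{\ell'}$-isotypic. We may also choose $\varphi_\infty$, fixed by the circle, which is not killed by every $(N,\psi_{v_0})$-equivariant functional. If $\varphi$ has these two components, then $\lambda_v(\varphi)$ is a bounded cuspidal function fixed by the circle. Project it to an irreducible cuspidal representation $\tau$, and apply a functional on $\tau^T$. As $v$, $\tau$, $\varphi^S$ and the functional vary, we get a family of equivariant maps
$$(\sigma_T)_{N,\psi_{v_0}}\longrightarrow\tau_T.$$
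By Lemma \ref{soft}, these maps have no common kernel.

On a Bernstein block, the Whittaker functor is exact, and it is the tensor product with a finitely generated module \cite[Theorem 4.2]{BH}. The block is noetherian, so the functor commutes with direct products in it. Hence the induced maps on Whittaker coinvariants have no common kernel either. We may therefore fix $v$ and $\tau$ such that the image of $\varphi_T$ in $\tau_T$ is not killed by a Whittaker functional.

We claim that $\tau$ is globally generic. It is generic at the primes of $T$ and at $\ell'$, so its parameter is generic by (A4). It is generic at infinity, because it has a vector fixed by the circle. If $p\notin S$, then $\phi_p$ is unramified with trivial determinant, hence of the form $\mu\oplus\mu^\vee$. So the second character in (\ref{GP}) is trivial. Since $\sigma_p\boxtimes\tau_p$ has a Bessel functional, $\tau_p$ is generic. The claim now follows from (A4).

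Let $\mathcal W$ denote the Whittaker coefficient on $H_v$, evaluated at an element of the diagonal torus of $H_v(\Q_T)$ which matches the global and local generic characters. Let $\Lambda$ be the space of cuspidal functions of the form $\lambda_v(\varphi_T\otimes\varphi^T)$. We have shown that $\mathcal W$ is non-zero on the projection of $\Lambda$ to $\tau$.

Suppose that $\mathcal W$ vanishes on $\Lambda$. For a test function $F$ on $H_v(\A^T)$, the functional $\mathcal W\circ F$ is $L^2$-continuous on functions of fixed level at $T$. So it vanishes on the closure of $\Lambda$. This closure is stable under $H_v(\A^T)$, hence under projection to the $\tau^T$-isotypic component. By (A4), the constituents of that component other than $\tau$ are not generic. Thus every $\mathcal W\circ F$ kills the projection of $\Lambda$ to $\tau$, which is a contradiction.

So $\mathcal W$ is non-zero on $\Lambda$. It is given by integrating $\varphi$ over a coset of $NU_v$ in $Q(\A)$, against a character trivial on $\wedge^2X$.
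\qed

\subsection{The subregular coefficient}
The characters of $N_X$ correspond to linear maps $A\colon X\to W_0$, by $x\wedge w\mapsto\psi(\langle Ax,w\rangle)$. The surjective maps form one open orbit. We fix the map with
$$Ae_1=v_0,\qquad Ae_2=0,\qquad Ae_3=v_0'.$$
Its stabilizer in $Q$ is $(GL_1\times SO(W_0))\ltimes R$, where $R$ is generated by $N_X$ and $e_2\wedge\langle e_1^*,e_3^*\rangle$. The extensions of our character to $R$ are indexed by $x\in\langle e_1,e_3\rangle$, through $\chi_x(e_2\wedge z)=\psi(\langle x,z\rangle)$.

Call $x$ \emph{regular} if $y=Ax$ is anisotropic. The orbits of $GL_1\times SO(W_0)$ on regular vectors are open, have stabilizer $\pm1$, and correspond to the square classes of $q(y)$. Each contains a vector $e_3+te_1$, because $t^2-1$ represents every square class.

For regular $x$, choose a non-zero $x'\in\langle e_1,e_3\rangle$ with $y'=Ax'$ orthogonal to $y$. Let $U$ be the maximal unipotent subgroup for the ordered basis $e_2,x,x'$ of $X$. Let $C$ be generated by $[U,U]$, $e_2\wedge x^*$ and $x'\wedge y'$. Then $R=C\cdot(x'\wedge y)$, and we put
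$$R_x=C\cdot(x\wedge x'^*).$$
Extend $\chi_x$ from $C$ to $R_x$, trivially on the last factor. Then $R_x$ is the product of the unipotent part of the Bessel subgroup for $r=2$ and $y$, and a maximal unipotent subgroup of $SO_3=PGL_2$. The character $\chi_x$ is the product of the Bessel and Whittaker characters.

The restriction of $\chi_x$ to $C$ is $U$-invariant. It is non-trivial on $x\wedge y$, which is the commutator of $x\wedge x'^*$ and $x'\wedge y$. So by the Stone--von Neumann theorem, we may exchange $R$ and $R_x$, both in local induction to $Q$ and in global Fourier coefficients on $Q(\A)$.

Let $p\in T$. We localize the coinvariants $(\sigma_p)_{\wedge^2X}$ over the characters of $N_X$, and then over those of $R$, as in \cite{BZ}. The vectors supported on the open orbits form a $Q(\Q_p)$-submodule
$$\bigoplus_x\ind_{\pm R}^Q(\sigma_p)_{R,\chi_x}\;\cong\;\bigoplus_x\ind_{\pm R_x}^Q(\sigma_p)_{R_x,\chi_x}.$$
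Here $x$ runs over representatives $e_3+te_1$ of the regular orbits. The space $(\sigma_p)_{R_x,\chi_x}$ is the space of Whittaker coinvariants of a representation of $PGL_2(\Q_p)$, so it is a direct sum over Bernstein blocks. Let $\mathcal Z_p$ be the submodule obtained by keeping only the block $\mathfrak s_p$. By (a) it is non-zero, and it is a sum of copies of the modules $\ind_{\pm R}^Q\chi_x$.

For $x=e_3+te_1$, the character $\chi_x$ agrees with $\psi_{v_0}$ on $N\cap R$. Moreover $U_{v_0}\subset R$, and $\chi_x$ is a generic character of $U_{v_0}$. The orbit of the unipotent group $NU_{v_0}$ through the base point of the quasi-affine variety $\pm R\backslash Q$ is closed. Integration over this orbit shows that $(\mathcal Z_p)_{N,\psi_{v_0}}$ has non-zero Whittaker coinvariants.

By exactness, we may apply Proposition \ref{const} to a vector $\varphi_T=\bigotimes\varphi_p$, with each $\varphi_p$ mapping into $\mathcal Z_p$. Expand the resulting non-zero constant term along $N_X$ and then along $R$. The terms for which $A$ is not surjective, or $x$ is not regular, vanish on $Q(\A)$ by the choice of $\varphi_\ell$. So for some rational regular $x$, the $(R_x,\chi_x)$-coefficient is non-zero at a point of $Q(\A)$.

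This number is a Whittaker coefficient of the function on $PGL_2(\A)$ given by a Bessel coefficient of $\sigma$. By the definition of $\mathcal Z_p$, it does not change when we project that function to the blocks $\mathfrak s_p$. The projected function is therefore non-zero, and it is cuspidal because of $\mathfrak s_\ell$. So $\sigma$ has a non-zero Bessel period against a cuspidal representation $\rho$, with $\rho_p\in\mathfrak s_p$ for all $p\in T$.

By the theorem of Jiang and Zhang, $L(\frac12,\Pi\times\rho)\neq0$. The value (\ref{eta}) does not depend on the Whittaker datum, so (\ref{GP}) and (\ref{sign}) show that $\rho$ is balanced. Letting $\ell$ vary, we have proved:

\begin{thm}\label{Twist}
Suppose that $\Pi$ is not obstructed. Then there are infinitely many balanced $\rho$ such that $L(\frac12,\Pi\times\rho)\neq0$, and such that $\rho_p$ is a principal series at each prime where $\Pi$ ramifies.
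\end{thm}

\section{A tower of residual representations}

From now on, $\rho$ is a cuspidal representation of $PGL_2$, and $\rho_\infty$ has parameter $I_b$ with $m=b-\frac32\geq0$. By Deligne's theorem, $\rho$ is tempered.

\subsection{Theta series and triality}
Consider the classical theta lift of $\rho$, for similitude groups, to $PGSO(V_{II})$. All the local lifts are non-zero, and so is $L(3,Ad\,\rho)$. Hence the lift is non-zero by the Rallis inner product formula \cite{GQT}. Since $PGSO(V_{II})$ is the adjoint group of $\Gc$, we may pull the lift back to $SO(V)$. This use of triality comes from \cite[\S5.4]{CL} and \cite{CG}. Let $\kappa$ be any irreducible constituent of the pullback. It has the following properties:
\begin{itemize}
\item
$\kappa_\infty$ has highest weight $(m,m,m,\pm m)$. It is the space of harmonic polynomials of degree $2m$ on $V_{II}$.
\item
The Satake parameters of $\kappa$ are those of $\rho[4]$ \cite{CG}.
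\item
At every prime, the Langlands exponent of $\kappa_p$ is $(\frac32,\frac32,\frac12,\pm\frac12)$. Indeed, the lift of a tempered representation of $SL_2$ to the split $O_8$ has exponent $(2,1,0,0)$ \cite{AG}, and we apply triality.
\end{itemize}

It is convenient to work with full orthogonal groups. If $\pi$ is an automorphic representation of $SO(V)$, let $\pi^\epsilon$ be its conjugate by a rational reflection. Consider the forms on $O(V)$ all of whose translates restrict into $\pi+\pi^\epsilon$. An \emph{extension} $\tilde\pi$ is an irreducible constituent of this space. The restrictions of the extensions span $\pi+\pi^\epsilon$. Twisting by automorphic sign characters permutes the extensions, so $\tilde\pi_\infty$ can be any irreducible representation of $O(8)$ containing $\pi_\infty$.

If $\dim U=6$, then $\pi$ and $\pi^\epsilon$ have the same restriction to $SO(U)$, as one sees using a reflection in $U^\perp$. It follows that \emph{$\pi$ and $\kappa$ pair over $SO(U)$ if and only if some extensions $\tilde\pi$ and $\tilde\kappa$ pair over $O(U)$}.

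\subsection{Residues of Eisenstein series}
We use the same construction in two cases:
\begin{itemize}
\item[(i)]
$\Sigma=\tilde\kappa$ on $O(V)$, and $c=\frac52$.
\item[(ii)]
$\Sigma$ is a cuspidal representation of $SO(\Hy^4)$ with generic parameter $\Pi$, we have $L(\frac12,\Pi\times\rho)\neq0$, and $c=\frac12$.
\end{itemize}
In both cases the exponents of every $\Sigma_v$ are less than $c$ in absolute value. Also $L^S(s,\Sigma\times\rho)\zeta^S(2s)$ has a simple pole at $s=c$, and is finite and non-zero at $c+1,c+2,\ldots$. In case (i) this is because the first factor is the product of the $L^S(s+i,\rho\times\rho)$ for $i=\pm\frac12,\pm\frac32$.

Add $2n$ hyperbolic planes to the quadratic space. Let $E(s)$ be the Eisenstein series induced from $\rho\nu^{s_1}\boxtimes\cdots\boxtimes\rho\nu^{s_n}\boxtimes\Sigma$. Let $\E_n(\Sigma)$ be the space of values of
$$(s_n-c)\prod_{i<n}(s_i-s_{i+1}-1)\cdot E(s)\quad\text{at}\quad s^0=(c+n-1,\ldots,c+1,c).$$

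\begin{lem}\label{Res}
The space $\E_n(\Sigma)$ is irreducible and square-integrable. Its local components are the Langlands quotients of $\rho_v\nu^{c+n-1}\times\cdots\times\rho_v\nu^c\rtimes\Sigma_v$.

The constant term along $N_X$ vanishes if $\dim X$ is odd. If $\dim X=2i\leq2n$, it restricts to an element of $\E_{n-i}(\Sigma)$ on the group of $X^\perp/X$. For $i=1$, the normalized constant term maps onto $\rho\nu^{-(c+n-1)}\boxtimes\E_{n-1}(\Sigma)$, on $K$-finite vectors.
\end{lem}
\proof
The cuspidal constant term of $E(s)$ is $\sum_wM(w,s)$. By the bound on exponents, all local intertwining integrals converge near $s^0$. Outside $S$, the operator $M(w,s)$ is a product over the roots inverted by $w$ of the factors
$$\frac{L^S(s_i\pm s_j,\rho\times\rho)}{L^S(s_i\pm s_j+1,\rho\times\rho)},\qquad\frac{L^S(s_i,\Sigma\times\rho)\,\zeta^S(2s_i)}{L^S(s_i+1,\Sigma\times\rho)\,\zeta^S(2s_i+1)}.$$
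At $s^0$, the factors for the simple roots have simple poles, and the others are finite and non-zero.

So the product defining $\E_n(\Sigma)$ is holomorphic at $s^0$ \cite[IV.1.9]{MW}, and only the longest element $w_0$ survives in its constant term. This term is a non-zero multiple of the product of the local long intertwining operators, whose images are the Langlands quotients. Its exponent is $-s^0$, which gives square-integrability.

The remaining assertions follow because a form with this cuspidal support is determined by its cuspidal constant term. For $\dim X=2i$, one factors $w_0$ through the longest element for the group of $X^\perp/X$.
\qed

We put $W_n=\Hy^{2n}$ and $\K_n=\E_n(\tilde\kappa)$. Thus $\K_n$ is a representation of $O(V\oplus W_n)$, with the Satake parameters of $\rho[2n+4]$, and $\K_0=\tilde\kappa$.

For almost all $p$ we have $\rho_p=\mu\times\mu^{-1}$, with $\mu$ unitary and unramified. Comparing Satake parameters, we see that $\K_{n,p}$ is a direct summand of $I(\mu)$, the representation induced from $\mu\circ\det$ on the stabilizer $P_L$ of a Lagrangian subspace $L$.

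\subsection{Fourier expansion}

\begin{lem}\label{Four}
Let $n\geq1$, let $e$ be a rational isotropic vector, and let $k_\xi$ be the Fourier coefficients of $k\in\K_n$ along $N_e$. Then $k_\xi=0$ unless $\xi$ is non-zero and isotropic. In that case, put $X=\langle e,\xi\rangle$. The restrictions of the $k_\xi$ to $O(X^\perp/X)$ form a dense subspace of $\K_{n-1}$.
\end{lem}
\proof
Suppose that $I(\mu)$ has a non-zero functional which transforms by a character of a unipotent group $R$. By \cite[\S6]{BZ}, the character is trivial on $R\cap P_L$ for some Lagrangian $L$. So it has the form $x\wedge z\mapsto\psi(\langle Yx,z\rangle)$ with $Y\in\wedge^2L$. In particular, $Y$ has isotropic image and $Y^2=0$.

For $R=N_e$ we get $Ye=\xi+te$ for a scalar $t$, so $\xi$ is isotropic. Also $k_0=0$ by Lemma \ref{Res}. For $\xi\neq0$, take $R=N_eN_X$. Then $Y\xi=-tYe\in X$, so the character is trivial on $N_X$. Hence $k_\xi$ is a Whittaker coefficient, on $GL_2$, of the constant term of $k$ along $N_X$. Now apply Lemma \ref{Res}.
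\qed

Let $\mathcal F$ be a space of forms on $O(V)$, stable under right translation, and let $U\subset V$ be a subspace. By Witt's theorem, whether $\mathcal F$ and $\K_n$ pair over $O(U)$ does not depend on how $U$ is embedded in $V\oplus W_n$.

\begin{prop}\label{Rec}
Let $U\neq0$ and $n\geq1$. Then $\mathcal F$ pairs with $\K_n$ over $O(U)$ if and only if it pairs with $\K_{n-1}$ over $O(U')$, for some hyperplane $U'\subset U$.
\end{prop}
\proof
Take $e\in W_n$, and write $e^\perp/e=U\oplus W'$. The space $W'$ is isotropic. Expand $k$ along $N_e$, and collect the terms $\xi=(x,w)$ with a given $w$. For $x\neq0$ these form one $O(U)(\Q)$-orbit, with stabilizer $O(U')$ for $U'=x^\perp$. Their contribution to $\oint_{O(U)}k\bar f$ is
\begin{equation}\label{orb}
\int_{O(U')(\A)\backslash O(U)(\A)}\Phi(h)\,dh,\qquad\Phi(h)=\oint_{O(U')}k_\xi(h'h)\overline{f(h'h)}\,dh'.
\end{equation}
By Lemma \ref{Four}, $\Phi(h)$ is a pairing of $\mathcal F$ with $\K_{n-1}$ over $O(U')$. The terms with $x=0$ are pairings with $\K_{n-1}$ over $O(U)$, and we may pass from these to any $O(U')$. This proves one direction.

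Conversely, suppose that $\mathcal F$ and $\K_n$ do not pair over $O(U)$. Given $x\neq0$, choose $w\in W'$ with $q(w)=-q(x)$. The group $e\wedge W'$ commutes with $O(U)$. Taking a Fourier coefficient along it, we see that (\ref{orb}) vanishes for all $k$ and $f$.

Translating $k$ by $e\wedge u$, for $u\in U(\A)$, multiplies $\Phi(h)$ by $\psi(\langle h^{-1}x,u\rangle)$. So the image of the finite measure $\Phi(h)dh$ under the injection $h\mapsto h^{-1}x$ has Fourier transform zero. Hence $\Phi(1)=0$.
\qed

\begin{cor}\label{Tow}
Any non-zero $\mathcal F$ pairs with $\K_8$ over $O(V)$. If it pairs with $\K_n$ over $O(V)$, then it does so with $\K_{n+1}$. It pairs with $\K_2$ over $O(V)$ if and only if it pairs with $\tilde\kappa$ over $O(U)$, for some $U$ of dimension $6$.
\end{cor}

\section{Local correspondences}

For $j\geq0$, let $J_j(\pi'_v)$ be the Langlands quotient of
$$\rho_v\nu^{j-1/2}\times\cdots\times\rho_v\nu^{1/2}\rtimes\pi'_v.$$
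Our aim is to show that $\K_{j+2}$ produces only representations of this form.

\subsection{Real correspondence}
Let $\tilde\lambda$ be an irreducible representation of $O(8)$ containing the representation of $SO(8)$ with highest weight $\lambda$. Define a Harish-Chandra module for $O(W_n)(\R)$ by taking $K$-finite vectors in
$$\Theta_n(\tilde\lambda)=\Hom_{O(8)}(\tilde\lambda,\K_{n,\infty}).$$

\begin{lem}\label{Irr}
$\Theta_n(\tilde\lambda)$ is zero or irreducible.
\end{lem}
\proof
We may assume $n\geq1$. Let $\mathfrak g$ be the complexified Lie algebra of $O(V\oplus W_n)$, and let $I\subset U(\mathfrak g)$ be the annihilator of $\K_{n,\infty}$. Let $\triangle$ be the Laplacian of the quadratic space $N_e\cong e^\perp/e$. For $g$ in the finite adelic group, $\triangle k(g)$ is a multiple of $\sum q(\xi)k_\xi(g)$, which is zero by Lemma \ref{Four}. By real approximation, $\triangle\in I$.

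The symbol of $\triangle$ is $Y\mapsto q(Ye)$. Its conjugates, together with the symbol of the Casimir element, span the matrix entries of $Y^2$. So these entries lie in $\mathrm{gr}\,I$. Write $Y$ in blocks with respect to $V\oplus W_n$:
$$Y=\begin{pmatrix}A&B\\-{}^tB&D\end{pmatrix}.$$
The equation $Y^2=0$ says that $A^2=B\,{}^tB$, $AB=-BD$ and ${}^tBB=D^2$. By classical invariant theory, the $O(8)$-invariant polynomials are generated by the $\tr A^i$ and the entries of $D$ and of ${}^tBA^iB$. Modulo our equations,
$${}^tBA^iB=(-1)^iD^{i+2},\qquad\tr A^{i+2}=\tr({}^tBA^iB).$$
By induction on the degree, $U(\mathfrak g)^{O(8)}\subset U(\mathfrak{so}(W_n))+I$.

Let $K_W$ be the maximal compact subgroup of $O(W_n)(\R)$. It meets every component of $O(V\oplus W_n)(\R)$. So the $K$-finite vectors of $\K_{n,\infty}$ are irreducible under the algebra generated by $U(\mathfrak g)$ and $K_W$. Given $i_1,i_2\in\Theta_n(\tilde\lambda)$ with $i_1\neq0$, Jacobson's density theorem gives an element $z$ of this algebra with $zi_1=i_2$. Averaging $z$ over $O(8)$, we may take it in the algebra generated by $U(\mathfrak{so}(W_n))$ and $K_W$.
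\qed

The restriction of $\kappa_\infty$ to $SO(6)$ consists of the highest weights $(m,m,i)$ with $|i|\leq m$. By the interlacing rule, $\lambda$ contains one of these exactly when $\lambda_2\geq m\geq\lambda_3$. Thus:
\begin{equation}\label{bal}
\text{$\lambda$ and $\kappa_\infty$ have a common $SO(6)$-type}\iff a_3<b<a_2.
\end{equation}
In this case, we may choose $\tilde\lambda$ to have an $O(6)$-type in common with $\tilde\kappa_\infty$.

\begin{prop}\label{Real}
For such a choice, $\Theta_2(\tilde\lambda)$ is a discrete series representation of $O(4,4)$, and $\Theta_{j+2}(\tilde\lambda)=J_j(\Theta_2(\tilde\lambda))$ for all $j\geq0$.
\end{prop}
\proof
Let $\mathcal F$ be the space of all forms on $O(V)$ of type $\tilde\lambda$ at infinity, and let $\dim U=6$. These forms are given by the sections of a local system on the profinite set $O(V)(\Q)\backslash O(V)(\A_f)$. The corresponding set for $O(U)$ is a closed subset. So the restriction of $\mathcal F$ contains every form on $O(U)$ whose type at infinity occurs in $\tilde\lambda$. Hence $\mathcal F$ pairs with $\tilde\kappa$ over $O(U)$. By Corollary \ref{Tow}, $\Theta_2(\tilde\lambda)\neq0$.

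The groups $O(12,4)$ and $O(4,4)$ share a maximal split torus and a positive chamber. Their half sums of positive roots are $(7,6,5,4)$ and $(3,2,1,0)$. The Langlands exponent of $\K_{2,\infty}$ is $(\frac72,\frac72,\frac52,\frac52)$. So its matrix coefficients decay with exponent $(\frac72,\frac52,\frac52,\frac32)$, up to logarithmic factors \cite[Chapter VIII]{Kn}. They are therefore square-integrable on $O(4,4)$.

By Lemma \ref{Res}, $\K_{n,\infty}$ has a normalized Jacquet quotient $\rho_\infty\nu^{-n-3/2}\boxtimes\K_{n-1,\infty}$. Take $\tilde\lambda$-isotypic parts. The square roots of the modular characters in $O(V\oplus W_n)$ and $O(W_n)$ differ by $\nu^4$. So for $n\geq3$ we obtain inductively a non-zero map
$$\Theta_n(\tilde\lambda)\longrightarrow\rho_\infty\nu^{-n+5/2}\rtimes\Theta_{n-1}(\tilde\lambda).$$
It is injective by Lemma \ref{Irr}. Thus $\Theta_{j+2}(\tilde\lambda)$ embeds in $\rho_\infty\nu^{-j+1/2}\times\cdots\times\rho_\infty\nu^{-1/2}\rtimes\Theta_2(\tilde\lambda)$, whose unique irreducible submodule is $J_j(\Theta_2(\tilde\lambda))$.
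\qed

\subsection{Spherical representations}

\begin{prop}\label{Sph}
Suppose that $\pi$ has a generic parameter, and put $j=n-2$. The following hold for almost all $p$. If $j<0$, then $\tilde\pi_p$ is not a quotient of $\K_{n,p}$. If $j\geq0$ and $\tilde\pi_p\boxtimes\Xi_p$ is an irreducible quotient of $\K_{n,p}$, then $\Xi_p$ is a constituent of $(\mu\circ\det_{2j})\rtimes\tilde\pi_p$.
\end{prop}
\proof
We may replace $\K_{n,p}$ by $I(\mu)$. The orbits of $O(V)\times O(W_n)$ on Lagrangians are indexed by $r=\dim L\cap V$, and we have $\dim L\cap W_n=r+2j$. The corresponding subquotient of $I(\mu)$ is parabolically induced from the representation
$$\mu\nu^{j+r/2}\boxtimes\mu\nu^{r/2}\boxtimes C_c^\infty(O_{8-2r})$$
of $GL_r\times GL_{r+2j}\times O_{8-2r}\times O_{8-2r}$. If $r>0$, the first character contributes an exponent in $\frac12+\mathbb Z$ to the Satake parameter of $\pi_p$. This is impossible for a generic parameter. So $r=0$, which gives both assertions.
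\qed

\subsection{Some Arthur packets}

\begin{prop}\label{Pack}
Let $j\geq1$. Suppose that $\phi_p$ is unramified or that $\rho_p$ is a principal series. Then every member of the packet of $\phi_p\oplus\rho_p[2j]$, on the split group, is $J_j(\pi'_p)$ for some $\pi'_p$ in the packet of $\phi_p$.
\end{prop}
\proof
We use M\oe glin's description of the packets \cite{Moe,Xu}. Parabolic induction gives a bijection between a packet and the packet of the part of the parameter with good parity. If $\rho_p$ is a principal series, then no constituent of $\rho_p[2j]$ is orthogonal. So our packet has as many members as the packet of $\phi_p$. By (A3) it contains all the $J_j(\pi'_p)$, and we are done.

Now let $\rho_p$ be a discrete series, and let $\phi_p=\bigoplus_{i=1}^4(\mu_i\oplus\mu_i^{-1})$ be unramified. The parameter $\rho_p[2j]$ is a single Jordan block $(\varrho,a,2j)$, where $a=1$ if $\rho_p$ is supercuspidal and $a=2$ otherwise. Its packet on the split $SO_{4j}$ is indexed by the pairs $(l,\eta)$ with
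$$0\leq l\leq a/2,\qquad\eta=\pm1,\qquad\eta^a(-1)^{[a/2]+l}=1,$$
where $\eta$ is ignored if $l=a/2$. There is exactly one such pair. By (A3), the only member $\Xi^0$ is a quotient of $\Delta\rtimes1$, where $\Delta$ is the Langlands quotient of $\rho_p\nu^{j-1/2}\times\cdots\times\rho_p\nu^{1/2}$ on $GL_{2j}$.

Each member of our packet is a quotient of $\mu_1\times\cdots\times\mu_4\rtimes\Xi^0$, with the non-unitary characters written first. The product of a character of $GL_1$ and a twisted Speh representation is reducible only if the character extends its cuspidal support at one end \cite{LM}. If $\Delta$ is supported on characters, its exponents fill $\{0,\ldots,j\}$. Since the exponent of $\mu_i$ is neither $-1$ nor $j+1$, we get $\mu_i\times\Delta\cong\Delta\times\mu_i$.

So each member is a quotient of $\Delta\rtimes\pi'_p$, for a constituent $\pi'_p$ of $\mu_1\times\cdots\times\mu_4\rtimes1$. These constituents form the packet of $\phi_p$.
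\qed

\subsection{The minimal representation of $E_8(\Q_p)$}
Theorem 4.17 of \cite{W} treats tempered representations with regular Satake parameter. We need a weaker conclusion without those hypotheses. Let $G=\Gc(\Q_p)=\Gs(\Q_p)$.

\begin{prop}\label{E8}
Let $\pi_p$ be a constituent of an unramified principal series of $G$, whose exponent is less than $1$ in absolute value on every coroot. Suppose that $\pi_p\boxtimes\pi'_p$ is an irreducible quotient of the minimal representation. Then $\pi'_p$ is a constituent of the same principal series.
\end{prop}
\proof
Let $P$ be the Heisenberg parabolic of $G$. Its Levi subgroup $L$ consists of the triples in $GL_2^3$ with a common determinant. Let $\tau$ be an irreducible quotient of the normalized Jacquet module of $\pi_p$ along $\bar P$.

By \cite[Theorem 6.1]{MS}, as explained in \cite[\S4.5]{W}, the normalized Jacquet module of the minimal representation has three pieces. They are $|\det|^{-5/2}$, the minimal representation of $E_7$ twisted by $|\det|^{-1/2}$, and $C_c^\infty(\Omega)\otimes|\det|^{-5/2}$. Here $\Omega$ is a locally closed set of triples $(x_1,x_2,x_3)$ of pairs of split octonions. The three spans are isotropic and annihilate each other, and $L$ acts on the three pairs through its three standard representations.

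The representation $\tau\boxtimes\pi'_p$ is a quotient of one of these pieces. The first two have exponents $-5$ and $-1$ on the highest coroot, so they are excluded.

Next consider the strata of $\Omega$ on which all spans have dimension at most $1$. If some $x_i=0$, then an $SL_2$ in $L$ acts trivially, which gives an exponent $\pm1$ on a coroot. Otherwise the stabilizers in $L$ are conjugate to the product of a maximal unipotent subgroup and the coroot $t\mapsto\mathrm{diag}(1,t)^3$. This gives an exponent of absolute value at least $\frac52-\frac32$ on that coroot. So these strata are excluded too.

On the rest of $\Omega$, a span of dimension $2$ determines a point of $G/P$. The fibre is a locally closed subset $Y\subset M_2^3$, on which $L\times L$ acts by $x_i\mapsto l'_i\,x_i\,{}^tl_i$. So this part is the normalized induction of $C_c^\infty(Y)\otimes|\det l\det l'|^{-5/2}$.

Now $C_c^\infty(Y)$ is a subquotient of $C_c^\infty(M_2^3)$. After the twist, multiplication by $|\det x_1|^{5/2}$ embeds the latter space in the smooth functions on $GL_2^3$, which is a union of cosets of $L$. On each coset the two actions of the Bernstein centre of $L$ agree, up to conjugation by $GL_2^3$. That conjugation preserves unramified cuspidal supports. Hence $\pi'_p$ has the cuspidal support of $\tau$.
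\qed

\section{Global theta correspondence}

In this section, $\pi$ is an automorphic representation of $SO(V)$ with generic parameter $\Pi$.

\subsection{First occurrence}
Fix $\rho$, $\kappa$, and extensions $\tilde\pi$ and $\tilde\kappa$. Let $\Theta_n$ be the span of the functions
$$g\mapsto\oint_{O(V)}k(hg)\overline{f(h)}\,dh,\qquad k\in\K_n,\ f\in\tilde\pi,$$
on $O(W_n)(\A)$. By Lemma \ref{Irr}, these are automorphic forms. By Corollary \ref{Tow} and Proposition \ref{Sph}, the first $n$ with $\Theta_n\neq0$ satisfies $2\leq n\leq8$.

Let $X\subset W_n$ be isotropic. Take the constant term of $k$ along $N_X\cap O(W_n)$, and expand it along the remaining part $X\wedge V$ of $N_X$. The characters which appear correspond to linear maps $A\colon X\to V$. Suppose that $Ae\neq0$ for some $e\in X$. Then the coefficient for $A$ is an integral of coefficients $k_\xi$ along $N_e$, with $\xi\in Ae+X$. These vanish by Lemma \ref{Four}, because $V$ is anisotropic.

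So the constant term of the lift of $f$ by $k$ is the lift of $f$ by the constant term of $k$ along $N_X$. Together with Lemma \ref{Res}, this shows:

\begin{lem}\label{Cusp}
The first non-zero $\Theta_n$ is cuspidal. If this is $\Theta_2$, then the only non-zero constant term of $\Theta_3$ is for $\dim X=2$, and it lies in $\rho\nu^{-1/2}\boxtimes\Theta_2$.
\end{lem}

We can now relate periods on the definite group to central values.

\begin{thm}\label{Crit}
Suppose that $\pi$ and $\kappa$ pair over $SO(U)$, for some $U\subset V$ of dimension $6$. Then $\rho$ is balanced and $L(\frac12,\Pi\times\rho)\neq0$. The converse holds if $\rho_p$ is a principal series at each prime where $\Pi$ ramifies.
\end{thm}
\proof
Suppose that they pair. Then $\rho$ is balanced by (\ref{bal}). By Corollary \ref{Tow}, $\Theta_2\neq0$ for suitable extensions. By Lemma \ref{Cusp}, $\Theta_3$ is square-integrable and not cuspidal. By Langlands' description of the residual spectrum \cite{MW}, an Eisenstein series induced from $\rho\nu^s\boxtimes\pi'$ has a pole at $s=\frac12$, for some constituent $\pi'$ of $\Theta_2$.

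By Proposition \ref{Sph}, $\pi'$ has parameter $\Pi$. So the local intertwining integrals converge at $s=\frac12$, and the pole must come from $L^S(s,\Pi\times\rho)\zeta^S(2s)$. Hence $L(\frac12,\Pi\times\rho)\neq0$.

For the converse, choose $\tilde\pi$ so that $\tilde\pi_\infty$ is as in Proposition \ref{Real}. By Corollary \ref{Tow}, we must show that $\Theta_2\neq0$. Suppose instead that the first non-zero lift is $\Theta_{j+2}$, with $j\geq1$. It is cuspidal. Let $\Xi$ be an irreducible constituent of its restriction to the split group $SO(W_{j+2})$. By Proposition \ref{Sph}, the parameter of $\Xi$ is
$$\Psi=\Pi\boxplus\rho[2j].$$

By (A1) and Proposition \ref{Pack}, at every prime we have $\Xi_p=J_j(\pi'_p)$, with $\pi'_p$ in the packet of $\phi_p$. By Proposition \ref{Real}, $\Xi_\infty=J_j(\pi'_\infty)$ for a discrete series representation $\pi'_\infty$. The infinitesimal character of $\Xi_\infty$ is that of $\Psi$. So the infinitesimal character of $\pi'_\infty$ is that of $\phi_\infty$, and $\pi'_\infty$ lies in the packet of $\phi_\infty$.

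The character $\epsilon_\Psi$ is a product of root numbers $\epsilon(\frac12,\Pi_i\times\rho)$. These all equal $1$, since the central values are non-zero. By (A1) and (A3), the product of the characters of the $\pi'_v$ is therefore trivial. So $\pi'=\bigotimes\pi'_v$ occurs in the cuspidal spectrum of $SO(\Hy^4)$, with multiplicity $m_\Pi$. Since $\rho[2j]$ has even rank, $m_\Pi=m_\Psi$.

Apply case (ii) of Lemma \ref{Res} to each of these $m_\Psi$ realizations of $\pi'$. We obtain $m_\Psi$ residual representations with local components $J_j(\pi'_v)$. Their constant terms are linearly independent, and $\Xi$ is cuspidal. So $\Xi$ has multiplicity at least $m_\Psi+1$ in the discrete spectrum. This contradicts (A1) and (A3).
\qed

\subsection{Global theta lift to $\Gs$}

\begin{thm}\label{Main}
Suppose that $\Pi$ is not obstructed. Let $f\neq0$ be the pullback to $\Gc$ of a form in $\pi$, and let $(k,\omega)$ be its weight. Then $f$ is $SU_3$-distinguished, and $\theta(f)$ is a non-zero space of cusp forms on $\Gs$, of weight $(2k+|\omega|+10,\omega)$. Every irreducible constituent of $\theta(f)$ has the same Satake parameters as $f$ at almost all primes.
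\end{thm}
\proof
Choose $\rho$ by Theorem \ref{Twist}. By Theorem \ref{Crit}, $\pi$ and $\kappa$ pair over some $SO(U)$. So their pullbacks pair over $Spin(U)$. On $\Gc(\A)$, the forms in $\kappa$ are integrals of theta series $\sum_{\beta\in V_{II}}\Phi(g^{-1}\beta)$. Hence some such series pairs with the pullback of $\pi$ over $Spin(U)$.

Unfolding the sum, we find a non-zero period along the stabilizer of some $\beta$ in $Spin(U)$. This stabilizer is an $SU_3$ subgroup, or contains one if $\beta=0$. So \emph{some} form in $\pi$ has an $SU_3$-distinguished pullback.

To pass to the given $f$, let $\mathcal N$ be the space of forms on $SO(V)$ none of whose translates has an $SU_3$-distinguished pullback. We have shown that $\mathcal N$ contains no representation whose parameter is generic and not obstructed.

Suppose that $f$ is not distinguished. Let it be the pullback of $F\in\pi$, where $F$ is fixed by an open compact subgroup $K$. Let $G^+$ be the subgroup generated by $SO(V)(\Q)$, $K$ and the image of $\Gc(\A)$. It is normal in $SO(V)(\A)$, and the quotient is a finite abelian group of exponent at most $2$. Let $F'$ be the product of $F$ and the characteristic function of $G^+$. Then $F'\neq0$, and it lies in a sum of twists of $\pi$ by quadratic characters of the spinor norm.

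The pullback of a translate of $F'$ is zero, or is a translate of a conjugate of $f$ by $SO(V)(\Q)$. Such conjugation acts on $V_{II}$ by a rational similitude, so it permutes the $SU_3$ subgroups. Hence $F'\in\mathcal N$. But the quadratic twists of $\Pi$ are not obstructed, so we have a contradiction.

Thus $f$ is distinguished. For almost all $p$, the constituents of $\pi_p$ on $\Gc(\Q_p)$ are generic. They also satisfy the hypothesis of Proposition \ref{E8}, since the exponents of $\phi_p$ are less than $\frac12$. The remaining assertions follow from Theorem \ref{Wei} and Proposition \ref{E8}.
\qed

The obstruction is a real one.

\begin{thm}\label{Conv}
Let $f\neq0$ be the pullback of a form in $\pi$. If $\theta(f)\neq0$, then $L(\frac12,\Pi\times\rho)\neq0$ for some balanced $\rho$. If $\Pi$ is unramified at every prime, then $\theta(f)\neq0$ if and only if $\Pi$ is not obstructed.
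\end{thm}
\proof
After a translation, we may assume that $f$ has a non-zero period along the stabilizer of a vector $\beta\neq0$ in $Spin(U)$. Then $f$ pairs over $Spin(U)$ with
$$g\mapsto\sum_{q(\beta')=q(\beta)}\Phi(g^{-1}\beta'),$$
for a suitable Schwartz function $\Phi$ on $V_{II}(\A)$. We may take $\Phi_\infty$ to be a Gaussian times a homogeneous harmonic polynomial. The displayed function is then a Fourier coefficient of a holomorphic theta series on $SL_2$, of weight at least $4$.

The constant terms of this series do not depend on $g$. So the function is a constant plus a finite sum of theta lifts of holomorphic cusp forms. The kernel $\mu_2(\A)$ of the map to $SO(V)(\A)$ lies in $Spin(U)(\A)$ and fixes $f$. Averaging over it, we may assume that these cusp forms have trivial central character, and so come from $PGL_2$.

Hence a quadratic twist $\pi\otimes\chi$ pairs over $SO(U)$ with the constants or with some $\kappa$. In the first case it would have a non-zero classical theta lift to $Sp_4$. Its Satake parameters would then have an exponent $1$, which is impossible. In the second case, Theorem \ref{Crit} gives $L(\frac12,\Pi\times(\rho\otimes\chi))\neq0$, with $\rho\otimes\chi$ balanced.

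Finally, suppose that $\Pi$ is everywhere unramified and is obstructed by $\Pi'$. Then $\Pi'_p$ is unramified, of even rank and trivial central character. So $\epsilon(\frac12,\Pi'_p\times\rho_p)=1$ for all $p$ and all $\rho_p$. By (\ref{sign}), $\epsilon(\frac12,\Pi'\times\rho)=-1$ for every balanced $\rho$. Thus all the central values vanish, and $\theta(f)=0$. The other direction is Theorem \ref{Main}.
\qed

\section{Examples of modular forms}

The modular forms of level $1$ on $\Gc$ are invariants of the rotation group of the $E_8$ lattice \cite[\S6.1]{W}, so they all come from forms of level $1$ on $SO(V)$. Theorem \ref{Conv} therefore decides the vanishing of $\theta(f)$ for every eigenform of level $1$ with generic parameter. Write $\Delta_w$ for the cuspidal representation of $PGL_2$ of level $1$ and weight $w$, for $w=12,16,18$.

\subsection{Stable forms}
Let $\Pi$ be a generic parameter satisfying (\ref{inf}), which is cuspidal or is the sum of two constituents of odd rank. It is the parameter of a representation of $SO(V)$ \cite{Ta}, and it is not obstructed. So every such $\Pi$ is the parameter of a non-zero theta lift on $\Gs$.

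For example, take $\Pi=Sym^6\Delta_{12}\boxplus1$, which is automorphic by \cite{NT}. Here $(a_1,a_2,a_3,a_4)=(33,22,11,0)$. This gives a form of level $1$ and weight $(10,(10,10,10))$ on $\Gc$. It lifts to a non-zero cusp form of weight $(60,(10,10,10))$.

\subsection{A form whose lift vanishes}
Take
$$\Pi=(\Delta_{18}\otimes\Delta_{16})\boxplus Sym^2\Delta_{16}\boxplus1.$$
Here $(a_1,a_2,a_3,a_4)=(16,15,1,0)$, and the first summand has parameter $I_{a_1}\oplus I_{a_3}$ at infinity. It involves an even number of odd indices, so $\Pi$ satisfies the multiplicity formula for $SO(V)$ in level $1$; see \cite[Theorem 8.5.8]{CL} and \cite{Ta}. But $\Pi$ is obstructed. Hence we have:

\begin{cor}
There is a non-zero modular form on $\Gc$, of level $1$ and scalar weight $(13,0)$, whose periods along all $SU_3$ subgroups vanish. Its theta lift to $\Gs$ is zero for every choice of kernel.
\end{cor}

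This shows that the last assertion of \cite[Corollary 3.13]{W} needs an additional hypothesis. The branching rule used there gives an $SU_3(\R)$-fixed vector in $V_{k,0}$, but that vector need not pair non-trivially with a given modular form.

\end{document}
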